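\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}

\title[Sum-product in rings of bounded characteristic]{A polynomial sum-product theorem for rings of bounded characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves a sum-product theorem with polynomial bounds in every ring of bounded characteristic, with no hypothesis on zero divisors. If $mR=0$ and a finite set $A\subset R$ satisfies
$$\max\{|A+A|,|A+A\cdot A|\}\leq K|A|,$$
then $A$ is covered by $K^C$ translates of a subring with at most $K^C|A|$ elements, where $K\geq2$ and $C$ depends only on $m$. This settles, in bounded characteristic, the problem of polynomial bounds for approximate subrings raised by Krupi\'nski and Machado. As a consequence, Bourgain's discretised sum-product theorem is extended to $\F_q((t))$.
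\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an associative ring, which need not be commutative or have an identity. For $A\subset R$, write
\begin{align*}
A+A&:=\{a+b:a,b\in A\},\\
A\cdot A&:=\{ab:a,b\in A\}.
\end{align*}
A set $X=-X$ is a \emph{$K$-approximate subring} if $(X+X)\cup(X\cdot X)$ is covered by $K$ additive translates of $X$. Two sets are \emph{$K$-commensurable} if each is covered by $K$ translates of the other. The sum-product problem for $R$ asks how close a finite approximate subring must be to a genuine one.

For prime fields this was answered by Bourgain, Katz and Tao (\cite{BKT}). Explicit estimates for general finite fields, where subfields intervene, were given by Katz and Shen (\cite{KS}) and by Li and Roche-Newton (\cite{LRN}). Tao (\cite{Tao}) obtained polynomial bounds in any ring, provided that zero divisors are scarce. His results contain the following:

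\begin{theorem}\label{theorem:tao}
Let $X$ be a finite $K$-approximate subring, with $K\geq2$. Then either $X-X$ contains at least $K^{-O(1)}|X|$ zero divisors, or $X$ lies in a subring with at most $K^{O(1)}|X|$ elements.
\end{theorem}

Rings with many zero divisors have been treated one family at a time, by multiscale arguments. Examples are the work of Bourgain (\cite{BZq}) on $\mathbb{Z}/q\mathbb{Z}$, of Salehi Golsefidy (\cite{SG}) on $p$-adic rings, and of Tang and Zhang (\cite{TZ}) on quotients of rings of integers. General theorems came from model theory. Krupi\'nski (\cite{Kr}) showed that an approximate subring in positive characteristic is commensurable with a subring, and the strongest result for arbitrary rings is due to Krupi\'nski and Machado (\cite{KM}). In abbreviated form it reads:

\begin{theorem}\label{theorem:KM}
Every finite $K$-approximate subring is $O_K(1)$-commensurable with an approximate subring $Y$ such that the ring generated by $Y$ has an ideal of size $O_K(|Y|)$ with nilpotent quotient.
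\end{theorem}

These arguments use compactness and do not give an explicit commensurability constant. Krupi\'nski and Machado point out that polynomial bounds would unify Theorem \ref{theorem:tao} with the multiscale results, and they leave such bounds open.

The present paper obtains them for all rings of bounded characteristic, and with no nilpotent quotient. For an additive subgroup $D$, let $\NN(A,D)$ denote the number of cosets of $D$ which meet $A$. The main result is the following:

\begin{theorem}\label{theorem:main}
For each integer $m\geq2$ there is a constant $C=O(m^3)$ with the following property. Let $R$ be a ring with $mR=0$, let $K\geq2$, and let $A\subset R$ be a finite nonempty set with $|A+A|\leq K|A|$.
\begin{enumerate}
\item[(a)] If $|A+A\cdot A|\leq K|A|$, then there is a subring $S$ such that
$$|S|\leq K^C|A|\quad\text{and}\quad\NN(A,S)\leq K^C.$$
\item[(b)] If $R$ has an identity, $A$ consists of units and $|A\cdot A|\leq K|A|$, then there are a subring $S$ and an element $a\in A$ such that
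$$|S|\leq K^C|A|\quad\text{and}\quad\NN(A,aS)\leq K^C.$$
\end{enumerate}
\end{theorem}

The characteristic enters only through the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao (\cite{GGMT}), which replaces $A$ by an additive subgroup. The new step is the passage from a subgroup to a subring, and this holds in every ring with absolute constants.

\begin{theorem}\label{theorem:subgroup}
Let $V$ be a finite additive subgroup of any ring, and let $K\geq2$. Suppose that $xy\in V$ for at least $|V|^2/K$ pairs $(x,y)\in V\times V$. Then there is a subring $S$ such that
$$|S|\leq K^{10}|V|\quad\text{and}\quad[V:V\cap S]\leq K^{1000}.$$
\end{theorem}

The main application concerns the discretised sum-product theorem. Bourgain (\cite{B03}, \cite{B10}) proved it over $\mathbb{R}$, and there are versions for real matrix algebras (\cite{He}) and for $p$-adic fields (\cite{SG}, \cite{OR}, \cite{Sh}). No version seems to have been known in positive characteristic; the estimate of Bloom and Jones (\cite{BJ}) for $\F_q((t))$ counts elements rather than balls. The new difficulty is that $\F_q((t))$ has infinitely many closed subfields, of unbounded index.

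Let $\OO=\F_q[[t]]$ and $R_N=\OO/t^N\OO$. For a closed subfield $L\subset\F_q((t))$, put $\OO_L=L\cap\OO$. Call a set $A\subset R_N$ \emph{$(\kappa,\epsilon)$-spread} if
$$\NN(A,a\OO_L+t^j\OO)\geq q^{\kappa j-\epsilon N}$$
for all $0\leq j\leq N$, all $a\in\OO^\times$ and all proper closed subfields $L$.

\begin{theorem}\label{theorem:discretised}
For any prime power $q$ and any $\kappa,\sigma\in(0,1)$, there is $\epsilon>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item[(a)] If $A\subset R_N^\times$ is $(\kappa,\epsilon)$-spread and $|A|\leq q^{\sigma N}$, then
$$\max\{|A+A|,|A\cdot A|\}\geq q^{\epsilon N}|A|.$$
\item[(b)] Let $\Theta\subset R_N$ be $(\kappa,\epsilon)$-spread. If $B\subset R_N$ satisfies $|B|\leq q^{\sigma N}$ and $\NN(B,t^j\OO)\geq q^{\kappa j-\epsilon N}$ for $0\leq j\leq N$, then
$$\max_{\theta\in\Theta\cup\{1\}}|B+\theta B|\geq q^{\epsilon N}|B|.$$
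\end{enumerate}
\end{theorem}

\subsection{Some remarks concerning the theorems}

If $X$ is a finite $K$-approximate subring and $mR=0$, then Theorem \ref{theorem:main}(a) applies with $K^2$ in place of $K$. Together with Ruzsa's covering lemma (see \cite{TV}), it shows that $X$ is $K^{O(m^3)}$-commensurable with a subring.

For a fixed prime $p$, one exponent serves for all $\F_p$-algebras. These include the rings $\F_q[t]/(f)$, group algebras, and the matrix rings $M_n(\F_q)$ for all $n$ and all powers $q$ of $p$. When all products are zero, Theorem \ref{theorem:main}(a) is the polynomial Freiman--Ruzsa theorem, so the appeal to \cite{GGMT} cannot be avoided.

The exponent must depend on $m$, as is shown by the set $\{px:0\leq x<\sqrt p\}$ in $\mathbb{Z}/p^2\mathbb{Z}$. This is why nilpotent quotients appear in Theorem \ref{theorem:KM}. Whether that theorem has polynomial bounds in characteristic zero, or uniformly in the characteristic, is not decided here.

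In Theorem \ref{theorem:discretised} a condition on subfields is needed, since each $\OO_L+t^j\OO$ is a ring. Part (b) is the analogue of the estimate underlying Bourgain's projection theorem (\cite{B10}).

\subsection{Related methods}

Li and Roche-Newton (\cite{LRN}) study the quotient set $(B-B)/(B-B)$. If one more ring operation leads out of this set, then it produces a pivot $r$ for which $B+rB$ is too large. Otherwise the set is closed under the ring operations, and is a subfield.

A pivot also appears below, where it is chosen to expand as much as possible (Lemma \ref{lemma:pivot}). Their closure idea is adapted in Lemma \ref{lemma:subrings}, where quotients generate a closed subfield. They were used for the real discretised problem by Guth, Katz and Zahl (\cite{GKZ}).

Lemmas \ref{lemma:uniform} and \ref{lemma:pivot} are relatives, for finite abelian groups, of Flanders' work on spaces of matrices of bounded rank (\cite{Fl}), and of the linear comparison between slice rank and analytic rank of trilinear forms (\cite{AKZ}, \cite{CM}, \cite{La}). The observation that good dilates are closed under sums and products (Lemma \ref{lemma:rho}) goes back to \cite{BKT}.

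\subsection{Notation}

Subrings need not contain an identity. The dual of a finite abelian group $G$ is $\widehat G=\operatorname{Hom}(G,\mathbb{Q}/\mathbb{Z})$. For a biadditive map $f:G\times G'\to Z$, the \emph{left kernel} is $\{g\in G:f(g,G')=0\}$, and its index in $G$ is denoted by $\ell(f)$. The \emph{right kernel} and its index $r(f)$ are defined symmetrically. If $Z=\mathbb{Q}/\mathbb{Z}$, then $\ell(f)=r(f)$ by duality.

\section{Preliminary results}

Two known results are needed. The first is the main theorem of \cite{GGMT}.

\begin{lemma}\label{lemma:PFR}
Let $G$ be an abelian group with $mG=0$, and let $A\subset G$ be a finite nonempty set with $|A+A|\leq K|A|$. Then there is a subgroup $V$ with $|V|\leq|A|$ and $\NN(A,V)\leq(2K)^{O(m^3)}$.
\end{lemma}

The second is a standard consequence of Kneser's theorem (see \cite{TV}).

\begin{lemma}\label{lemma:kneser}
Let $X$ be a generating subset of a finite abelian group $G$, written multiplicatively, with $1\in X$. If $k>2|G|/|X|$, then the $k$-fold productset $X^k$ equals $G$.
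\end{lemma}

\begin{proof}
Otherwise the stabiliser $H$ of $X^k$ is a proper subgroup, and so $|XH|\geq2|H|$. Kneser's theorem gives $|X^k|\geq k|XH|-(k-1)|H|\geq k|X|/2>|G|$, which is absurd.
\end{proof}

For a finite additive subgroup $V$ of a ring $R$, and $x\in R$, define
$$\rho_V(x):=\max\{[xV+V:V],[Vx+V:V]\}.$$

\begin{lemma}\label{lemma:rho}
Both $\rho_V(x+y)$ and $\rho_V(xy)$ are at most $\rho_V(x)\rho_V(y)$.
\end{lemma}

\begin{proof}
For sums, use $(x+y)V\subset xV+yV$. For products, note that $yV$ is covered by $\rho_V(y)$ cosets of $V$. Hence $xyV$ is covered by $\rho_V(y)$ cosets of $xV$, each of which meets at most $\rho_V(x)$ cosets of $V$. Multiplication on the right is treated in the same way.
\end{proof}

The next lemma removes translations.

\begin{lemma}\label{lemma:cosets}
Let $V$ be a finite additive subgroup of $R$, and let $D_1,D_2,D_3\subset R$ satisfy $\NN(D_i,V)\leq K$. Suppose that $xy\in D_3$ for at least $|V|^2/K$ pairs $(x,y)\in D_1\times D_2$. Then $xy\in V$ for at least $|V|^2/K^4$ pairs $(x,y)\in V\times V$.
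\end{lemma}

\begin{proof}
By pigeonholing, there are cosets $C_1,C_2,C_3$ of $V$ such that $xy\in C_3$ for at least $|V|^2/K^4$ pairs in $C_1\times C_2$. For fixed $x$, the set $\{y\in C_2:xy\in C_3\}$ is empty or a coset of $\{y\in V:xy\in V\}$. So there are at least as many pairs in $C_1\times V$ with $xy\in V$. Now fix $y\in V$ and argue in the same way with $x$.
\end{proof}

The last two lemmas concern biadditive maps. In both, $G$ and $G'$ are finite abelian groups and $Z$ is any abelian group.

\begin{lemma}\label{lemma:uniform}
Let $\beta:G\times G'\to Z$ be biadditive, and suppose that it vanishes on at least $|G||G'|/K$ pairs. Then $G'$ has a subgroup $G_0'$ of index at most $2K$ such that $|\beta(G,y)|\leq16K^2$ for every $y\in G_0'$.
\end{lemma}

\begin{proof}
Choose $(x,y)$ uniformly from the zero set $\mathcal{Z}$ of $\beta$. Each $x$ occurs in $|G'|/|\beta(x,G')|$ pairs of $\mathcal{Z}$, and therefore
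$$\mathbb{E}|\beta(x,G')|=\frac{|G||G'|}{|\mathcal{Z}|}\leq K.$$
Similarly, $\mathbb{E}|\beta(G,y)|\leq K$. Hence there is $x_0\in G$ such that
$$|\beta(x_0,G')|+\mathbb{E}\big(|\beta(G,y)|\,\big|\,x=x_0\big)\leq2K.$$
Given $x=x_0$, the element $y$ is uniform on $G_0':=\{y:\beta(x_0,y)=0\}$, a subgroup of index $|\beta(x_0,G')|\leq2K$. By Markov's inequality, more than half of the elements of $G_0'$ satisfy $|\beta(G,y)|\leq4K$. Every element of $G_0'$ is a sum of two such elements, and $\beta(G,y+y')\subset\beta(G,y)+\beta(G,y')$.
\end{proof}

\begin{lemma}\label{lemma:pivot}
Let $\mathcal{F}$ be a finite additive group of biadditive maps $G\times G'\to Z$, and suppose that $\ell(f)r(f)\leq M$ for every $f\in\mathcal{F}$. Then there are subgroups $H\subset G$ and $H'\subset G'$, with
$$[G:H][G':H']\leq M^2,$$
such that every $f\in\mathcal{F}$ vanishes on $H\times H'$.
\end{lemma}

\begin{proof}
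Choose a pivot $f_0\in\mathcal{F}$ which maximises $\ell(f_0)r(f_0)$. We may assume that this maximum equals $M$. Let $G_1$ and $G_1'$ be the left and right kernels of $f_0$, so that $[G:G_1][G':G_1']=M$. Fix $f\in\mathcal{F}$, and let $f_1$ be its restriction to $G_1\times G_1'$. The claim is that
\begin{equation}\label{decrement}
\ell(f)\,\ell(f+f_0)\geq\ell(f_0)\,\ell(f_1)^2.
\end{equation}

For $h\in\mathcal{F}$, consider the subgroup $P_h:=\{h(g,\cdot):g\in G\}$ of $\operatorname{Hom}(G',Z)$, which has order $\ell(h)$. Also put $Q:=\{f(g,\cdot):g\in G_1\}$. Since $f$ and $f+f_0$ agree on $G_1\times G'$, and their difference is $f_0$,
$$Q\subset P_f\cap P_{f+f_0}\quad\text{and}\quad P_{f_0}+Q\subset P_f+P_{f+f_0}.$$
Restriction of homomorphisms to $G_1'$ kills $P_{f_0}$, and it maps $Q$ onto a group of order $\ell(f_1)$. Therefore $|Q|\geq\ell(f_1)$ and $|P_{f_0}+Q|\geq\ell(f_0)\ell(f_1)$. Now \eqref{decrement} follows from the identity
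$$|P_f||P_{f+f_0}|=|P_f\cap P_{f+f_0}|\,|P_f+P_{f+f_0}|.$$

By symmetry, \eqref{decrement} also holds with $r$ in place of $\ell$. Multiplying the two inequalities, and using $f+f_0\in\mathcal{F}$, gives
$$M^2\geq M\big(\ell(f_1)r(f_1)\big)^2.$$
So the restrictions to $G_1\times G_1'$ form a group satisfying the hypothesis with $M^{1/2}$ in place of $M$. Repeat the argument until the bound falls below $2$, at which point all the restricted maps are zero. The product of the two indices is then at most $M^{1+1/2+1/4+\cdots}=M^2$.
\end{proof}

\section{Proofs of Theorems \ref{theorem:subgroup} and \ref{theorem:main}}

\subsection{From a subgroup to a subring}

Let $V$ satisfy the hypothesis of Theorem \ref{theorem:subgroup} in a ring $R$, and put $P:=K^{10}$. The aim is to find a small additive group $T$ and a large subgroup $U'\subset V$ such that $U'TU'\subset T$. There are four steps.

\medskip
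\textbf{Step 1}: Every element is a good dilate.

Apply Lemma \ref{lemma:uniform} to the two maps $V\times V\to R/V$ given by $(x,y)\mapsto xy$ and $(x,y)\mapsto yx$. Intersecting the resulting subgroups gives $W\subset V$ with
\begin{equation}\label{Windex}
[V:W]\leq4K^2\leq K^4,
\end{equation}
such that $\rho_V(x)\leq16K^2$ for all $x\in W$. From now on write $\rho=\rho_W$. Since $xW+W\subset xV+V$, and likewise on the right,
\begin{equation}\label{rhoW}
\rho(x)\leq64K^4\leq P\qquad(x\in W).
\end{equation}

\textbf{Step 2}: The products span a small group.

Let $E$ be the subgroup of $R/W$ generated by the image of $W\cdot W$. It has finitely many generators, all of finite order, and so it is finite. For $x\in W$, define a map on $W\times\widehat E$ by
$$f_x(y,\chi):=\chi(xy+W).$$
These maps form a group, and $\ell(f_x)=r(f_x)=[xW+W:W]\leq P$. Lemma \ref{lemma:pivot} provides subgroups $W_0\subset W$ and $\Psi\subset\widehat E$ on whose product every $f_x$ vanishes. Let $Z\subset E$ be the annihilator of $\Psi$, so that $|Z|=[\widehat E:\Psi]$. Then the image of $W\cdot W_0$ in $R/W$ lies in $Z$, and
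\begin{equation}\label{Zbound}
[W:W_0]\,|Z|\leq P^4.
\end{equation}

\textbf{Step 3}: One dilate accounts for all the products.

For $\chi\in\widehat Z$, define a map on $W\times W_0$ by $g_\chi(x,y):=\chi(xy+W)$. A uniformly random $x\in W$ lies in the left kernel of $g_\chi$ with probability $1/\ell(g_\chi)$. There are $|Z|$ characters, so by the union bound there is $x_0\in W$ which lies in the left kernel of no $g_\chi$ with $\ell(g_\chi)>|Z|$.

Let $\Phi\subset\widehat Z$ be the annihilator of the image of $x_0W_0$. By the choice of $x_0$, every $\chi\in\Phi$ satisfies $\ell(g_\chi)=r(g_\chi)\leq|Z|$. Lemma \ref{lemma:pivot} gives subgroups $W'\subset W$ and $W''\subset W_0$, with $[W:W'][W_0:W'']\leq|Z|^4$, such that $\Phi$ annihilates the image of $W'\cdot W''$. By duality in $Z$, this means that $W'\cdot W''\subset W+x_0W_0$. Put
$$U:=W'\cap W''\quad\text{and}\quad T:=W+x_0W.$$
Using \eqref{rhoW} and \eqref{Zbound}, we have
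\begin{equation}\label{UT}
U\cdot U\subset T,\qquad[W:U]\leq[W:W_0]|Z|^4\leq P^{16},\qquad|T|\leq P|W|.
\end{equation}
Moreover, every element of $T$ has the form $w+x_0w'$ with $w,w'\in W$. So Lemma \ref{lemma:rho} and \eqref{rhoW} show that
\begin{equation}\label{rhoT}
\rho(x)\leq P^3\qquad(x\in T).
\end{equation}

\textbf{Step 4}: Closure.

For $x\in T$, define $h_x:U\times U\to R/T$ by
$$h_x(u,v):=uxv+T.$$
These maps form a group. If $u\in U$ and $ux\in U$, then $(ux)v\in U\cdot U\subset T$ for every $v\in U$, and so $u$ lies in the left kernel of $h_x$. By \eqref{UT} and \eqref{rhoT},
$$\ell(h_x)\leq[Ux+U:U]\leq[Wx+W:W][W:U]\leq P^{19}.$$
Writing the same product as $u(xv)$ shows that $r(h_x)\leq P^{19}$. Apply Lemma \ref{lemma:pivot} once more and intersect the two subgroups. This gives $U'\subset U$ with $[U:U']\leq P^{76}$, such that
\begin{equation}\label{closure}
uxv\in T\qquad(u,v\in U',\ x\in T).
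\end{equation}

Products of one or two elements of $U'$ lie in $T$, by \eqref{UT}. A product of $j\geq3$ elements has the form $uxv$, where $x$ is a product of $j-2$ elements. By \eqref{closure} and induction, all such products lie in $T$. Since $T$ is an additive group, it contains the subring $S$ generated by $U'$. Finally, \eqref{Windex} and \eqref{UT} give
$$|S|\leq|T|\leq K^{10}|V|\quad\text{and}\quad[V:V\cap S]\leq[V:U']\leq K^4P^{92}\leq K^{1000}.$$
This proves Theorem \ref{theorem:subgroup}. \qed

\subsection{From a set to a subgroup}

In this subsection, $X\lesssim Y$ means that $X\leq K^{O(m^3)}Y$. The following observation is used repeatedly. If a nonempty finite set $E$ lies in a single coset of $V$, then for any finite set $D$,
\begin{equation}\label{cover}
\NN(D,V)\leq\frac{|E+D|}{|E|}.
\end{equation}
Indeed, translates of $E$ by elements of distinct cosets are disjoint.

\medskip
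\textbf{Case (a)}: Suppose $|A+A\cdot A|\leq K|A|$.

By Lemma \ref{lemma:PFR} there is a subgroup $V$ with $|V|\leq|A|$ and $\NN(A,V)\lesssim1$. Some coset of $V$ contains a set $E\subset A$ with $|E|\gtrsim|A|$, and so \eqref{cover} gives $\NN(A\cdot A,V)\lesssim1$. Apply Lemma \ref{lemma:cosets} to the sets $A$, $A$ and $A\cdot A$, and then apply Theorem \ref{theorem:subgroup}. The resulting subring $S$ satisfies $|S|\lesssim|A|$ and
$$\NN(A,S)\leq\NN(A,V)[V:V\cap S]\lesssim1.$$

\textbf{Case (b)}: Suppose $A$ consists of units and $|A\cdot A|\leq K|A|$.

By the Cauchy--Schwarz inequality, the equation $bc=ad$ has at least $|A|^3/K$ solutions in $A^4$. Fix $a\in A$ for which there are at least $|A|^2/K$ solutions $(b,c,d)$. Then fix $c_0\in A$ for which $bc_0=ad$ has at least $|A|/K$ solutions $(b,d)$. Put
$$D:=a^{-1}A\quad\text{and}\quad D':=Ac_0^{-1}.$$
The equation $bc_0=ad$ says that $a^{-1}b=dc_0^{-1}$, so $|D\cap D'|\geq|A|/K$. The equation $bc=ad$ says that $(a^{-1}b)(cc_0^{-1})=dc_0^{-1}$, so $xy\in D'$ for at least $|A|^2/K$ pairs $(x,y)\in D\times D'$.

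Both $D+D$ and $D'+D'$ have the same size as $A+A$. Lemma \ref{lemma:PFR} gives a subgroup $V$ with $|V|\leq|A|$ and $\NN(D,V)\lesssim1$. Some coset of $V$ contains a set $E\subset D\cap D'$ with $|E|\gtrsim|A|$. By \eqref{cover},
$$\NN(D',V)\leq\frac{|D'+D'|}{|E|}\lesssim1.$$
Apply Lemma \ref{lemma:cosets} to $D$, $D'$ and $D'$, followed by Theorem \ref{theorem:subgroup}. This yields a subring $S$ with $|S|\lesssim|A|$ and $\NN(A,aS)=\NN(D,S)\lesssim1$. The proof of Theorem \ref{theorem:main} is complete. \qed

\section{Proof of Theorem \ref{theorem:discretised}}

Let $p$ be the characteristic of $\F_q$, and let $v$ be the $t$-adic valuation. Theorem \ref{theorem:main} reduces the problem to one about genuine subrings, and these are dealt with first.

\subsection{Subrings of $R_N$}

\begin{lemma}\label{lemma:subrings}
For any $\kappa,\eta\in(0,1)$ there is $\epsilon_0>0$ such that the following holds for all large $N$. If a subring $S\subset R_N$ satisfies
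\begin{equation}\label{spread}
\NN(S,\OO_L+t^j\OO)\geq q^{\kappa j-\epsilon_0N}
\end{equation}
for all $0\leq j\leq N$ and all proper closed subfields $L$, then $|S|\geq q^{(1-\eta)N}$.
\end{lemma}

\begin{proof}
Set
$$k:=\lfloor4q/\kappa\rfloor+1,\quad M:=2k+3,\quad\delta:=\frac{\eta}{4M^k},\quad\epsilon_0:=\frac{\kappa\delta}{4},\quad J_0:=\lceil\delta N\rceil.$$
For large $N$ we have $M^kJ_0\leq\eta N/2$. Replace $S$ by the inverse image of $S+\F_p$ in $\OO$. This is a closed subring containing $1$, and it still satisfies \eqref{spread}. It is enough to show that it contains $t^j\OO$ for some $j\leq\eta N/2$.

For $x\neq0$, let $x^*$ be the leading term of $x$. It has degree $v(x)$ and lies in the group $\Lambda:=\F_q^\times t^{\mathbb{Z}}$. The set $S^*$ of leading terms of elements of $S$ is closed under multiplication. By \eqref{spread} with $L=\F_p$, at least $\kappa j-\epsilon_0N$ different degrees less than $j$ occur in $S^*$. Let $\Lambda_J$ be the subgroup of $\Lambda$ generated by the elements of $S^*$ of degree at most $J$.

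Suppose that $J_0\leq J\leq N$. Then $S$ has an element of positive valuation at most $J$, and some power $u$ of it has valuation $h\in(J/2,J]$. Since $\epsilon_0N\leq\kappa h/2$, there are at least $\kappa h/2$ elements of $S^*$ of degree less than $h$. They are distinct in the group $\Lambda/\langle u^*\rangle$, which has order $(q-1)h$. Consequently $[\Lambda:\Lambda_J]<k$.

By Lemma \ref{lemma:kneser}, applied in $\Lambda_J/\langle u^*\rangle$, every $\gamma\in\Lambda_J$ is a power of $u^*$ times a product of $k$ elements of $S^*$ of degree at most $J$. The power is nonnegative if $\deg\gamma\geq kJ$. Therefore
\begin{equation}\label{conductor}
\gamma\in\Lambda_J,\ \deg\gamma\geq kJ\quad\Longrightarrow\quad\gamma\in S^*.
\end{equation}

The groups $\Lambda_J$ increase with $J$ and have index less than $k$. So we may fix $J=M^iJ_0$, with $0\leq i<k$, such that $\Lambda_J=\Lambda_{MJ}$. There are two cases.

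\medskip
\textbf{Case 1}: Suppose $\Lambda_J=\Lambda$.

By \eqref{conductor}, every term of degree at least $kJ$ lies in $S^*$. Since $S$ is closed, successive subtraction shows that $t^{kJ}\OO\subset S$. As $kJ\leq\eta N/2$, this is what was required.

\medskip
\textbf{Case 2}: Suppose $\Lambda_J\neq\Lambda$.

We construct a subfield which contradicts \eqref{spread}. Let $b$ be a power of $u$ with $kJ\leq v(b)<(k+1)J$. Define
$$I_0:=S\cap t^{kJ}\OO,\qquad I:=I_0+t^{(k+2)J}\OO,\qquad\MM:=\{x\in\OO:xI\subset I\}.$$
Then $\MM$ is a closed subring of $\OO$ which contains $S$. It has two further properties.
\begin{enumerate}
\item[(i)] Every $\gamma\in\Lambda_J$ of nonnegative degree is the leading term of an element of $\MM$.
\item[(ii)] If $x\in\MM$ and $v(x)<J$, then $x^*\in\Lambda_J$.
\end{enumerate}

To prove (i), use \eqref{conductor} to find $a\in S$ with $a^*=\gamma b^*$. The quotient $x:=a/b$ lies in $\OO$ and has leading term $\gamma$. It suffices to show that $xs\in I$ for each $s\in I_0$. Suppose that $s'\in I_0$ and that $y:=xs-s'$ has valuation less than $(k+2)J$. Then $by=as-bs'$ is an element of $S$ of valuation less than $MJ$, and so $y^*\in\Lambda_{MJ}=\Lambda_J$. Since $v(y)\geq kJ$, \eqref{conductor} shows that $y^*$ is the leading term of an element of $I_0$. Adding this element to $s'$ increases $v(y)$. Starting from $s'=0$, finitely many such steps give $xs\in I$.

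To prove (ii), note that $xb\in I$ and $v(xb)<(k+2)J$. So $xb$ has the same leading term as an element of $S$, and this term lies in $\Lambda_{MJ}=\Lambda_J$. Dividing by $b^*$ gives (ii).

If $x\in\MM$ and $v(x)=0$, then $x^{q^n}\to x^*$ as $n\to\infty$, and hence $x^*\in\MM$. By (i) and (ii), the subfield $F:=\MM\cap\F_q$ therefore satisfies $F^\times=\Lambda_J\cap\F_q^\times$. Let $\tau$ be an element of $\Lambda_J$ of least positive degree, so that $\Lambda_J=F^\times\tau^{\mathbb{Z}}$. By (i) there is $\pi\in\MM$ with $\pi^*=\tau$. Put $L:=F((\pi))$.

The group of leading terms of $L^\times$ is $\Lambda_J$, so $L$ is a proper closed subfield. Also $\OO_L=F[[\pi]]\subset\MM$. By (ii), the leading term of any element of $\MM$ of valuation less than $J$ can be removed by subtracting an element of $\OO_L$. Therefore
$$S\subset\MM\subset\OO_L+t^J\OO.$$
This contradicts \eqref{spread}, because $\kappa J>\epsilon_0N$.
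\end{proof}

\subsection{The two estimates}

Throughout, $K:=q^{\epsilon N}$, and $C$ is a constant depending only on $p$, large enough for Theorem \ref{theorem:main} and Lemma \ref{lemma:PFR}. Fix $\eta:=\kappa(1-\sigma)/20$, and let $\epsilon_0$ be given by Lemma \ref{lemma:subrings}.

\medskip
\textbf{Part (a)}: Suppose $|A+A|,|A\cdot A|\leq K|A|$.

Theorem \ref{theorem:main}(b) gives a unit $a$ and a subring $S$ with $|S|\leq K^C|A|$ and $\NN(A,aS)\leq K^C$. For all $L$ and $j$,
$$\NN(S,\OO_L+t^j\OO)\geq K^{-C}\NN(A,a\OO_L+t^j\OO)\geq q^{\kappa j-(C+1)\epsilon N}.$$
If $\epsilon$ is small, then Lemma \ref{lemma:subrings} applies, and
$$q^{(1-\eta)N}\leq|S|\leq q^{(\sigma+C\epsilon)N}.$$
This is a contradiction once $C\epsilon<1-\eta-\sigma$.

\medskip
\textbf{Part (b)}: Suppose $|B+\theta B|\leq K|B|$ for all $\theta\in\Theta\cup\{1\}$.

By Lemma \ref{lemma:PFR} there is a subgroup $V\subset R_N$ with $|V|\leq|B|$ and $\NN(B,V)\leq K^C$. Choose $E\subset B$ in a single coset of $V$, with $|E|\geq K^{-C}|B|$. For $\theta\in\Theta$, \eqref{cover} gives $\NN(\theta B,V)\leq K^{C+1}$. So the homomorphism $V\to R_N/V$ given by $y\mapsto\theta y$ takes at most $K^{C+1}$ values on a translate of $E$. It therefore has a fibre of size at least $K^{-2C-1}|V|$, and so
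$$\rho_V(\theta)\leq K^{2C+1}\qquad(\theta\in\Theta).$$

Define $\Theta_0:=\Theta\cup\{0,1\}$ and $\Theta_{i+1}:=\Theta_i+\Theta_i+\Theta_i\cdot\Theta_i$. By Lemma \ref{lemma:rho},
\begin{equation}\label{rhoTheta}
\rho_V(x)\leq K^{4^i(2C+1)}\qquad(x\in\Theta_i).
\end{equation}
Fix $\epsilon_1:=\min\{\epsilon_0,\eta\}/(C+1)$, and assume that $\epsilon\leq\epsilon_1$. Since $|R_N|=q^N$, there is $i\leq1/\epsilon_1$ with $|\Theta_{i+1}|\leq q^{\epsilon_1N}|\Theta_i|$. As $0\in\Theta_i$, Theorem \ref{theorem:main}(a) applies to $\Theta_i$. It gives a subring $S$ with
$$|S|\leq q^{C\epsilon_1N}|\Theta_i|\quad\text{and}\quad\NN(\Theta_i,S)\leq q^{C\epsilon_1N}.$$
Because $\Theta\subset\Theta_i$ is spread, $S$ satisfies \eqref{spread}. Lemma \ref{lemma:subrings} now shows that $|\Theta_i|\geq q^{(1-2\eta)N}$.

Choose $x\in R_N$ and $y\in V$ independently and uniformly. If $\epsilon$ is small enough in terms of $\epsilon_1$, then \eqref{rhoTheta} gives
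\begin{equation}\label{lower}
\mathbb{P}(xy\in V)\geq q^{-2\eta N}K^{-4^i(2C+1)}\geq q^{-3\eta N}.
\end{equation}

For an upper bound, put $j:=\lfloor(1-\sigma)N/2\rfloor$. The probability that $t^j$ divides $y$ is
$$\frac1{\NN(V,t^j\OO)}\leq\frac{K^C}{\NN(B,t^j\OO)}\leq K^{C+1}q^{-\kappa j}.$$
For any other $y$, the product $xy$ is uniform on an ideal with at least $q^{N-j}$ elements. It then lies in $V$ with probability at most $|V|q^{j-N}\leq q^{-(1-\sigma)N/2}$. Altogether, for small $\epsilon$ and large $N$,
$$\mathbb{P}(xy\in V)\leq q^{-\kappa(1-\sigma)N/4}=q^{-5\eta N}.$$
This contradicts \eqref{lower}, and Theorem \ref{theorem:discretised} follows. \qed

\end{document}
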